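\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CO}{{\mathcal O}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Squares at fixed distance from a fifth power]%
      {A short proof of Stoll's bound for rational squares \\
       at fixed distance from a fifth power}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Stoll has shown that the curve $y^2 = x^5 + A$, for a tenth power free
  integer~$A$, has at most seven rational points if its Jacobian has rank one,
  and that seven points occur only for $A = 18^2$. This note gives a shorter
  proof, based on the primes $2$ and~$5$, which needs no machine computation.
\end{abstract}

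\maketitle

\renewcommand{\arraystretch}{1.3}


\section{Introduction}

Let $A \neq 0$ be a tenth power free integer, and let $C_A$ be the smooth
projective curve of genus~$2$ with affine equation
\[ C_A : y^2 = x^5 + A \,. \]
It has a single point~$\infty$ at infinity. We write $J_A$ for its Jacobian and
$r_A$ for the rank of~$J_A(\Q)$. Call a point \emph{trivial} if it is~$\infty$
or satisfies $xy = 0$. The other points come in pairs $(x, \pm y)$. If $C_A(\Q)$
consists of $d_A$ trivial points and $n_A$ nontrivial pairs, then
$\#C_A(\Q) = d_A + 2n_A$. Here $d_A \le 4$, and $d_A \le 2$ unless $A$ is a square.

Our aim is a simple proof of the main result of~\cite{Stoll}.

\begin{Theorem}[Stoll] \label{Thm}
  If $r_A = 1$, then $n_A \le 2$ and $\#C_A(\Q) \le 7$, and $\#C_A(\Q) = 7$
  implies $A = 18^2$. Conversely, for $A = 18^2$ we have $r_A = 1$
  and $\#C_A(\Q) = 7$.
\end{Theorem}

The proof in~\cite{Stoll}, the only earlier one we know of, obtains $n_A \le 2$
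from Chabauty's method at the prime~$3$, distinguishing cases according to the
$3$-adic valuation of~$A$. It also uses the classification of the torsion points
on~$C_A$. Further primes reduce the case of seven points to eight curves. These
are settled by eight $2$-descents, followed by Chabauty computations at $29$ and~$59$.

We use the same method~\cite{Chabauty,ColemanEff}, but mainly at $2$ and~$5$.
Modulo these primes, $y^2 = x^5 + 1$ is a rational curve with one cusp, so all
points that do not reduce to the cusp lie in a single disk. On this disk, the
trivial points use up all but at most two zeros of the relevant integral.
At~$2$, the remaining points are handled by the fact that $\Q_2$ does not contain
three equidistant points. This gives $n_A \le 2$ for all~$A$ at once. At~$5$, we
find that seven points force $A \equiv \pm 1 \bmod 25$. With this congruence, easy
estimates at the other primes leave only one candidate besides~$18^2$, and it is
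excluded by writing down three points. No rank has to be computed, except to see
that $A = 18^2$ is in fact an example, and we do this by hand.

Several ingredients come from earlier work. The idea of untwisting the curve over
a ramified extension is from~\cite{StollTwists}. The expansions leading to
Lemma~\ref{LemOdd} are a condensed form of the easy cases in~\cite[\S\,3]{Stoll}.
Chabauty's method was applied to Fermat curves at their bad prime by
McCallum~\cite{McCallum}, and to hyperelliptic curves at~$2$
in~\cite{PoonenStoll,StollSelmer}. The descent at the end follows
Faddeev~\cite{Faddeev}.


\section{The method}

Until the last subsection, we assume that $r_A \le 1$. Fix a prime~$p$. Let
$v = v_p$ be the valuation on~$\C_p$ with $v(p) = 1$, and put $|z| = p^{-v(z)}$.
Choose any $\theta \in \C_p$ with $\theta^{10} = A$. The coordinates
$X = x/\theta^2$, $Y = y/\theta^5$ identify $C_A$ over~$\C_p$ with
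\[ C : Y^2 = X^5 + 1 \,, \qquad\text{where}\quad X^5 = x^5/A \,, \quad Y^2 = y^2/A \,. \]

We use the following standard facts on abelian integrals, which hold for every~$p$
(see~\cite{ColemanTors} and~\cite[\S\,3]{KRZB}). A regular differential
\[ \omega = (\alpha + \beta X)\,\frac{dX}{2Y} \qquad (\alpha, \beta \in \C_p) \]
defines a homomorphism $J_A(\C_p) \to \C_p$ that depends linearly on~$\omega$.
Let $\lambda(P)$ be its value at the class of $P - \infty$. If $T \mapsto P(T)$
parametrizes an open disk in~$C$, then $\lambda(P(T)) - \lambda(P(0))$ is
obtained by expanding $\omega$ in powers of~$T$ and integrating term by term.

Since $r_A \le 1$, we can fix $\omega \neq 0$ such that the homomorphism
kills~$J_A(\Q)$. Then $\lambda$ vanishes on~$C_A(\Q)$. It also vanishes at all
trivial points of~$C(\C_p)$, rational or not, because they give classes of order
$1$, $2$ or~$5$. As $\lambda(X,-Y) = -\lambda(X,Y)$, the nontrivial zeros
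of~$\lambda$ come in pairs. We put
\[ s = -\alpha/\beta \in \C_p \cup \{\infty\} \,. \]
A nontrivial zero will tell us roughly where $s$ is, and this lets us compare
zeros in different disks.

To count zeros we use Strassman's theorem: if a power series has integral
coefficients tending to zero, and its reduction is a nonzero polynomial of
degree~$d$, then it has at most $d$ zeros with $|T| \le 1$. For a series~$U$
converging on a closed disk $|T| \le \rho$, with $\rho \in |\C_p^\times|$, we write
$U \approx 1$ if every term of $U - 1$ has absolute value less than~$1$ on the disk.

\begin{Lemma} \label{LemZeros}
  Let $U \approx 1$, $V \approx 1$, $(a,b) \neq (0,0)$ and $e \ge 1$. Then
  $aU + b\,T^e V$ has at most $e$ zeros in the disk, and they satisfy
  $|a| = |b\,T^e|$.
\end{Lemma}

\begin{proof}
  After scaling, we have $\rho = 1$ and $\max(|a|,|b|) = 1$, and the series
  reduces to $\bar a + \bar b\,T^e \neq 0$. The second claim holds because
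  $|U| = |V| = 1$ on the disk.
\end{proof}


\section{Looking at the primes in turn}

\subsection*{The prime $2$} \strut \\
We treat the regions $|X| \ge 1$ and $|X| < 1$ separately.

\begin{Lemma} \label{LemOut}
  Let $p = 2$. Then $\lambda$ has at most one pair of nontrivial zeros
  with $|X| \ge 1$. Such a pair satisfies $|X| = |s|$.
\end{Lemma}

\begin{proof}
  If $|X| \ge 1$, then $(Y+1)(Y-1) = X^5$ and $|2| < 1$ give $|Y+1| = |X|^{5/2}$.
  So $T = X^2/(Y+1)$ and $\xi = 1/X$ satisfy $|T^2| = |\xi| \le 1$.
  The equation of~$C$ becomes
  \[ \xi = T^2 + 2T\xi^3 \,. \]
  For $|T| \le 1$, the right hand side is a contraction of $|\xi| \le 1$,
  with fixed point
  \[ \xi = T^2\,(1 + 2T^5 + 12T^{10} + 96T^{15} + \dots) \in T^2\,\Z[[2T^5]] \,. \]
  Thus $T$ identifies our region, including~$\infty$, with the disk $|T| \le 1$,
  and the parametrization extends to $|T|^5 < 2$. Differentiating the equation
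  and using $T + \xi^3 = Y\xi^3$, we find
  \begin{align*}
    -\frac{X\,dX}{2Y} &= \frac{dT}{1 - 6T\xi^2}
        = (1 + 6T^5 + 60T^{10} + 672T^{15} + \dots)\,dT \,, \\
    -\frac{dX}{2Y} &= \frac{\xi\,dT}{1 - 6T\xi^2}
        = (1 + 8T^5 + 84T^{10} + 960T^{15} + \dots)\,T^2\,dT \,.
  \end{align*}
  In both brackets, the coefficient of~$T^{5n}$ is divisible by~$2^n$, and for
  $n \ge 4$, neither $5n+1$ nor $5n+3$ is divisible by~$2^n$. The two integrals
  are therefore congruent modulo~$2$ to $T + T^6$ and $T^3 + T^8$, respectively.

  Both integrals vanish at $\infty$ and at the five points with $Y = 0$, that is,
  at the roots of $T - T^6$. The second one is also divisible by~$T^3$. Dividing
  out these zeros gives
  \[ -\lambda = (T - T^6)\,(\beta\,U + \alpha\,T^2\,V)
     \qquad\text{with $U \approx 1$, $V \approx 1$} \,. \]
  Now apply Lemma~\ref{LemZeros}.
\end{proof}

Let $\Sigma \subset \theta^{-2}\Q_2$ be the set of $X$-coordinates of those zeros
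of~$\lambda$ in~$C_A(\Q_2)$ that have $|X| < 1$. Note that $0 \in \Sigma$ if $A$
is a square in~$\Q_2$.

\begin{Lemma} \label{LemIn}
  Any two distinct elements $X_0, X_1$ of~$\Sigma$ satisfy
  \[ v(X_1^5 - X_0^5) \ge 3 \qquad\text{and}\qquad v(X_1 - X_0) = v(X_0 - s) + 1 \,. \]
  Moreover, $\#\Sigma \le 2$.
\end{Lemma}

\begin{proof}
  Let $(X_0,Y_0)$ and $(X_1,Y_1)$ be corresponding zeros, and put $h = X_1 - X_0$.
  We have $|Y_0| = |Y_1| = 1$ and $Y_1/Y_0 \in \Z_2^\times$. So
  $(Y_1/Y_0)^2 \equiv 1 \bmod 8$, which is the first claim.
  Since $z^4 + z^3 + z^2 + z + 1$ is odd for all $z \in \Z_2$, it follows that
  \[ |h| \max(|X_0|,|X_1|)^4 = |X_1^5 - X_0^5| \le |8| \,. \]
  On substituting $X = X_0 + ht$, we therefore get $Y^2 = Y_0^2\,(1 + 8g)$, where
  $g = \sum_{j=1}^5 \binom{5}{j} g_j t^j$ with $g_j \in \Z_2$. The series
  \[ w = (1 + 8g)^{-1/2} = \sum_{n \ge 0} \binom{2n}{n} (-2g)^n
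       = 1 - 4g + 24g^2 - 160g^3 + \dots \]
  converges for $|t|^5 < 2$. The disk $t \mapsto (X_0 + ht, Y_0/w)$ passes
  through the zeros $(X_0,Y_0)$ and $(X_1, \pm Y_1)$ at $t = 0$ and $t = 1$. Hence
  \begin{equation} \label{Mid}
    (\alpha + \beta X_0) \int_0^1 w\,dt + \frac{\beta h}{2} \int_0^1 2tw\,dt = 0 \,.
  \end{equation}

  Both integrals are odd, because the terms with $n \ge 1$ make even contributions.
  Indeed, integrating the $n$th term introduces denominators of size at most $5n+2$.
  For $n \ge 3$, this is less than $2^{\max(5,n+1)}$, which divides
  $\binom{2n}{n} 2^n$. For $n = 1, 2$, an odd contribution could only come from the
  coefficient of~$t^3$ in~$g$ or of~$t^7$ in~$g^2$, and both are even.
  So \eqref{Mid} gives $\beta \neq 0$ and $v(X_0 - s) = v(h/2)$, the second claim.

  By the second claim, any three elements of~$\Sigma$ would be equidistant.
  This is impossible, since the difference of two units of~$\Z_2$ is never a unit.
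\end{proof}

\begin{Proposition} \label{Prop2}
  We have $n_A \le 2$. If $A$ is a square and $n_A = 2$, then $v_2(A) \in \{0,2\}$.
\end{Proposition}

\begin{proof}
  Suppose that $n_A \ge 3$, or that $n_A = 2$ and $A$ is a square. In either
  case, the two lemmas show that $\Sigma$ has exactly two elements $X_0, X_1$, and
  that there is a nontrivial rational point whose $X$-coordinate~$X_2$ satisfies
  $v(X_2) = v(s) \le 0$. Then
  \[ v(X_1 - X_0) = v(X_0 - s) + 1 = v(X_2) + 1 \,. \]
  So $X_0/X_2$ and $X_1/X_2$ are elements of~$2\Z_2$ that differ modulo~$4$, and we
  may assume that $v(X_0) > v(X_1) = v(X_2) + 1$. Lemma~\ref{LemIn} now gives
  \[ v(X_0^5) > v(X_1^5) = v(X_2^5) + 5 \ge 3 \,. \]
  In particular, $1 + X_0^5$ is a nonzero square in~$\Q_2$. It has the form $y^2/A$
  with $y \in \Q_2$, so $A$ is a square in~$\Q_2$. Thus $0 \in \Sigma$, and
  $n_A \le 2$ follows.

  We also see that $v(X_2^5) \in \{0,-1,-2\}$. If $A$ is a square, then $1 + X_2^5$
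  is a rational square, which excludes~$-1$. As $v(A)$ is then even, less than~$10$
  and congruent to $-v(X_2^5)$ modulo~$5$, it is $0$ or~$2$.
\end{proof}

\subsection*{The prime $5$} \strut \\
Let $p = 5$. The region $|X+1| \ge 1$, including~$\infty$, is identified with the
disk $|T| \le 1$ by
\[ X + 1 = T^{-2} \,, \quad Y = T^{-5}\,(1 - 5g)^{1/2} \,, \quad\text{where}\quad
   g = T^2 - 2T^4 + 2T^6 - T^8 \,. \]
This parametrization extends to $|T|^8 < 5$. We have
\[ -\omega = \bigl(\beta + (\alpha - \beta)\,T^2\bigr)\,w\,dT \,, \qquad
   w = (1 - 5g)^{-1/2} = 1 + \tfrac{5}{2}\,g + \dots \,. \]
The term of~$w$ involving~$g^n$ is divisible by~$5^n$, and integration introduces
denominators of size at most $8n+3$. This is less than~$5^n$ for $n \ge 2$, so
\[ \int w\,dT \equiv T - T^5 \,, \qquad
   \int T^2 w\,dT \equiv \frac{T^3}{3} + \frac{T^5}{2} \pmod 5 \,. \]
These reductions are linearly independent. By Strassman's theorem, $\lambda$ has
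at most five zeros in the disk. Three of them are $\infty$ and $(0,\pm 1)$, which
leaves room for only one nontrivial pair.

\begin{Proposition} \label{Prop5}
  If $A$ is a square and $n_A = 2$, then $A \equiv \pm 1 \bmod 25$.
\end{Proposition}

\begin{proof}
  By the count above, some rational point has $|X+1| < 1$, and so $|Y| < 1$.
  Since $Y^2 = 1 + x^5/A$ is a rational square, we get $x^5/A \equiv -1 \bmod 25$.
  Then $v_5(A)$ is divisible by~$5$ as well as by~$2$, so it is zero. Now $A$ is both
  a square and a fifth power in the cyclic group $(\Z/25\Z)^\times$ of order~$20$.
\end{proof}

\subsection*{The other primes} \strut \\
Let $p \neq 2, 5$. Here we only need small disks around trivial points.

\begin{Lemma} \label{LemOdd}
  Put $k = 1$ if $p \ge 11$, and $k = 2$ if $p \in \{3,7\}$. The three regions
  \[ v(X^5) \le -2 \,, \qquad v(X^5) \ge k \,, \qquad v(X+1) \ge 2 \]
  together contain at most one pair of nontrivial zeros of~$\lambda$.
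\end{Lemma}

\begin{proof}
  We parametrize the residue disks of $\infty$, $(0,1)$ and $(-1,0)$ by $|T| < 1$
  as in the table below; the disk of $(0,-1)$ is covered by symmetry.
  By the binomial series, $\omega$ is a nonzero constant times
  $(a + b\,T^e) \sum_{n \ge 0} c_n T^{mn}\,dT$, with $c_0 = 1$ and $c_n \in \Z_p$.
  \[ \begin{array}{|c|c|c|c|c|} \hline
       \text{center} & X & a + b\,T^e & m & \text{region} \\\hline
       \infty & T^{-2}  & \beta + \alpha T^2           & 10 & v(T^m) \ge 2 \\
       (0,1)  & T       & \alpha + \beta T             & 5  & v(T^m) \ge k \\
       (-1,0) & T^2 - 1 & (\alpha - \beta) + \beta T^2 & 2  & v(T^m) \ge 2 \\\hline
     \end{array}
  \]
  Integration introduces the denominators $mn+1$ and $mn+e+1$. For $n \ge 1$, they
  are at most $10n+3$, and they differ from~$9$ when $n = 1$, so they are not
  divisible by~$p^{2n}$. If $m = 5$ and $p \ge 11$, they are less than~$p^n$.
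  On each region, $\lambda$ is therefore a nonzero constant times
  \[ T\,\Bigl(a\,U + \frac{b}{e+1}\,T^e\,V\Bigr)
     \qquad\text{with $U \approx 1$, $V \approx 1$} \,. \]
  By Lemma~\ref{LemZeros}, each region contains at most one nontrivial pair of zeros,
  and such a pair forces, respectively,
  \[ |s| = |3X| > 1 \,, \qquad |s| = |X| < 1 \,, \qquad |s+1| = |(X+1)/3| < 1 \,, \]
  provided that $|3X| > 1$ holds in the first region. This is automatic for
  $p \neq 3$, and the three conditions exclude each other. For $p = 3$ we make it
  part of the definition: \emph{the first region is then understood to be
  $v(X) \le -2$}, which is all that is claimed and used for this prime.
\end{proof}

\begin{Proposition} \label{PropOdd}
  If $A$ is a square and $n_A = 2$, then $3$ divides~$A$, we have $v_7(A) \in \{0,4\}$,
  and no prime $p \ge 11$ divides~$A$.
\end{Proposition}

\begin{proof}
  We show that otherwise, for a suitable~$p$, all nontrivial rational points lie in
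  the regions of Lemma~\ref{LemOdd}. Note that $1 + X^5$ is a rational square at
  these points, so $v(X^5)$ is even whenever it is negative.

  Suppose that $p \ge 7$ divides~$A$. Then $v(A) \in \{2,4,6,8\}$, so
  $v(X^5) = 5v(x) - v(A)$ is a nonzero integer, and it can be~$1$ only if $v(A) = 4$.
  Unless $p = 7$ and $v(A) = 4$, the first two regions contain all the points.

  Suppose that $p = 3$ does not divide~$A$. Then $A \equiv 1 \bmod 3$, so we can take
  $\theta \in \Z_3$, and $X, Y \in \Q_3$. If $v(X) < 0$, then $v(X) \le -2$.
  If $v(X) > 0$, then $v(X^5) \ge 5$. If $v(X) = 0$, then $X \equiv -1 \bmod 3$,
  since $2$ is not a square modulo~$3$, and so $v(X+1) = v(Y^2) \ge 2$.
\end{proof}

\subsection*{Putting the pieces together} \strut \\
Proposition~\ref{Prop2} gives $n_A \le 2$. Suppose that $\#C_A(\Q) \ge 7$. Then
$n_A = 2$ and $d_A \ge 3$, so $A$ is a square. By Propositions \ref{Prop2},
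\ref{Prop5} and~\ref{PropOdd},
\[ A = 4^i \cdot 9^j \cdot 7^{4l} \equiv \pm 1 \bmod 25
   \qquad\text{with $i, l \in \{0,1\}$ and $1 \le j \le 4$} \,. \]
Modulo~$25$ we have $7^4 \equiv 1$, while $9^j \equiv 9, 6, 4, 11$ and
$4 \cdot 9^j \equiv 11, -1, 16, 19$. Hence $A = 18^2$ or $A = 18^2 \cdot 7^4 = 882^2$.
For the second value we have $n_A \ge 3$, as recorded in~\cite{Stoll}, because of
the points
\[ (-14,\, 490) \,, \qquad (21,\, 2205) \,, \qquad (42,\, 11466) \,. \]
This contradicts $n_A \le 2$. So $A = 18^2$, and then $d_A = 3$ and $\#C_A(\Q) = 7$.
This proves Theorem~\ref{Thm} apart from the converse.

\subsection*{The bound is attained} \strut \\
Let $A = 18^2$ and $J = J_A$. The curve has the seven points
\[ \infty \,, \quad (0, \pm 18) \,, \quad (-3, \pm 9) \,, \quad (6, \pm 90) \,, \]
so it remains to show that $r_A = 1$. If $r_A$ were zero, we could choose $\omega$
with $s = 0$, and the point $(-3,9)$ would contradict Lemma~\ref{LemOut}.

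For the upper bound, let $\zeta$ be a primitive fifth root of unity, and put
$K = \Q(\zeta)$, $L = \Q_5(\zeta)$ and $\pi = 1 - \zeta$. The ring $\Z[\zeta]$
acts on~$J$ through $(x,y) \mapsto (\zeta x, y)$. We use the standard facts on
descent for cyclic covers~\cite{Schaefer}, applied to $x^5 = (y-18)(y+18)$.
The kernel of~$\pi$ has order~$5$ and is generated by the class of
$(0,18) - \infty$. For $F = K$ and $F = L$, the function $y + 18$ induces compatible
injective homomorphisms
\[ \delta_F : J(F)/\pi J(F) \longrightarrow F^\times/F^{\times 5} \,. \]
The elements in the image of~$\delta_K$ have valuation divisible by~$5$ at all primes
not dividing~$30$. Since $K$ has class number one and $2$ and~$3$ are inert, this
image lies in the group generated by $2$, $3$, $\pi$, $\zeta$ and the fundamental
unit $\varepsilon = \zeta + \zeta^{-1}$.

The group $J(L)$ contains a free $\Z_5[\zeta]$-module of rank~$2$ with finite
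index, and it contains the kernel of~$\pi$. So the image of~$\delta_L$ has
order~$5^3$. Put $U_i = 1 + \pi^i \CO_L$, and recall that
$U_1 \cap L^{\times 5} = U_6$. As $18 \equiv 3^5 \bmod 25$, the number~$18$ is a
fifth power in~$L$. For $z \in \pi^3 \CO_L$, so is $18^2 (z^2 - 1)$. Hence there is
a point in~$C_A(L)$ with $y = 18z$, and $\delta_L$ maps it to the class of $1 + z$.
Comparing orders, we see that the image of~$\delta_L$ is exactly $U_3/U_6$.

In $L^\times/U_3 L^{\times 5}$, the classes of $2$ and~$3$ are trivial. Those of
$\pi$, $\zeta$ and~$\varepsilon$ are independent, because
$\zeta \in U_1 \setminus U_2$ and
$\varepsilon/2 = 1 + \pi^2/(2\zeta) \in U_2 \setminus U_3$. So the image
of~$\delta_K$ lies in the group generated by $2$ and~$3$, of order~$5^2$. The kernel
of~$\pi$ accounts for one factor~$5$, and therefore $J(K) \otimes \Q$ has dimension
at most one over~$K$. The Galois group of~$K/\Q$ acts semilinearly on this space,
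with invariants $J(\Q) \otimes \Q$. Thus $r_A \le 1$, and the proof is complete.


\end{document}
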